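\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Ex}[2][]{\operatorname{\mathbf E}_{#1}\left[#2\right]}
\newcommand{\Prx}[2][]{\operatorname{\mathbf{Pr}}_{#1}\left[#2\right]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vals}{\boldsymbol{v}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\DRev}{DRev}
\DeclareMathOperator{\LA}{LA}
\DeclareMathOperator{\secmax}{secmax}

\title{A Short Proof that Information Concealment Has Bounded Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A seller with one item observes a signal correlated with a buyer's value. Fu, Liaw, Lu and Tang proved that hiding the signal raises the optimal revenue by a factor of at most~$3$, provided that the mechanism is ex post individually rational, payments are nonnegative, and the value is regularly distributed given each signal. We give a short proof of their theorem, with the smaller factor~$5/2$. From any such mechanism we write down a function with values in $[0,5/2]$, to which Myerson's payment formula assigns at least the mechanism's expected revenue. Verifying this takes one differentiation.

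The same function improves their factor for multi-bidder auctions with correlated values from $5$ to~$9/2$. For mixtures of $k$ regular distributions, the factors $3k$ and $3k+2$ become $5k/2$ and $5k/2+2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller who knows only the distribution of a buyer's value can do no better than to post a price \citep{M81,RZ83}. This changes when the seller also holds a signal that the buyer cannot see, such as an estimate computed from her past behavior. Buyers with different values then have different beliefs about the signal, and a mechanism can use these beliefs to tell them apart. If the buyer need only break even in expectation, the seller can typically extract the entire surplus \citep{CM88}. Private signals also help when the seller is unsure whether they are reliable, as \citet{TTW26} recently showed.

\citet{FLLT18} asked how much concealment is worth when the buyer must break even under every realization of the signal. They showed that the gain is unbounded in general, and is at most a constant factor under two further conditions. This paper gives a simpler proof of the constant bound.

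\paragraph{The Model.}
A pair $(v,s)$ is drawn from a known distribution. The value $v$ goes to the buyer and the signal $s$ to the seller. If the signal is public, the seller's best option is \emph{na\"ive pricing}: post the monopoly price for the distribution of $v$ given~$s$. If it is private, the outcome may still depend on~$s$, but truthful reporting has to be optimal only on average over~$s$.

\paragraph{Main result.}
Suppose that payments are nonnegative and that $v$ is regularly distributed given each~$s$. We prove that a private signal yields at most $5/2$ times the revenue of na\"ive pricing, and at most $5k/2$ times for a mixture of $k$ such distributions (Theorem~\ref{thm:single}). This implies the main theorem of \citet{FLLT18}, which has the same hypotheses and the factors $3$ and~$3k$. Their examples show that no constant bound survives if either condition is dropped.

\paragraph{Connection to multi-bidder auctions.}
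In an auction with correlated values, the other bids serve as a private signal about each bidder. Under the analogous conditions, \citet{FLLT18} showed that the lookahead auction of \citet{R01} is a $(3k+2)$-approximation to the optimal Bayesian incentive compatible, ex post individually rational auction. Our single-buyer lemmas apply unchanged and give $5k/2+2$ (Theorem~\ref{thm:multi}).

\paragraph{Our techniques.}
The only earlier proof we know of is the original one, which uses the duality framework of \citet{CDW16}. It chooses Lagrange multipliers for the incentive and participation constraints, and splits the resulting bound into two integrals of positive parts. One of them is a virtual surplus. The other needs its own argument, which determines the sign pattern of an auxiliary tail integral and then evaluates a double integral. That argument is adapted a second time for auctions.

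We keep one idea from that proof. Its incentive multipliers, $\lambda(v,v')=2/v$ for $v'\le v$, amount to comparing the truthful utility $u$ with the utility $d$ of a report drawn uniformly from $[0,v]$, and giving the comparison weight~$2$. (Uniform underbids are also familiar from smoothness arguments \citep{ST13}.) The revenue is therefore at most the expectation of $p+2(u-d)$, where $p$ is the payment.

The new observation is that, for each signal, this \emph{entire} expression is Myerson's payment formula applied to one bounded function:
\[
  p+2(u-d)=v\,y(v)-\int_0^v y(t)\dd t
  \qquad\text{for}\qquad y=2x-\bar p\,'\in[0,5/2].
\]
Here $x$ is the allocation rule and $\bar p(v)$ is the average of $p$ over $[0,v]$. The identity does not involve the distribution. The function $y$ need not be monotone, but for regular distributions Myerson's proof that posted prices are optimal does not use monotonicity. That textbook argument finishes the proof, and no second term remains to be estimated.

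\section{Preliminaries}
\label{sec:prelim}

Values are nonnegative and all functions are measurable. In the body of the paper we take values to have finite mean, so that all integrals converge absolutely. Appendix~\ref{app:mean} removes this assumption by truncation.

\paragraph{Single-Buyer Pricing with Signals.}
Let $(v,s)\sim\cD$, and let $F_s$ be the distribution of $v$ given~$s$. On report $v$ and signal $s$, a mechanism allocates the item with probability $x(v,s)\in[0,1]$ and charges $p(v,s)$. Its revenue is $\Ex{p(v,s)}$. It is \emph{ex post individually rational} (IR) with \emph{nonnegative payments} if
\begin{equation}
\label{eq:ir}
  0\le p(v,s)\le v\,x(v,s)\qquad\text{for all } v \text{ and } s.
\end{equation}
It is \emph{incentive compatible (IC) with private signals} if, for every type $v$ and every report~$t$,
\begin{equation}
\label{eq:ic}
  \Ex{v\,x(v,s)-p(v,s)\mid v}\ \ge\ \Ex{v\,x(t,s)-p(t,s)\mid v}.
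\end{equation}
We allow every report in $[0,\infty)$. A mechanism defined on fewer reports is extended by $x=p=0$. This preserves \eqref{eq:ir}, and it preserves \eqref{eq:ic} because truthful utilities are nonnegative.

The monopoly revenue of a distribution $F$ and the revenue of na\"ive pricing are, respectively,
\[
  \Opt(F)\coloneqq\sup_{r\ge0}\ r\Prx[v\sim F]{v\ge r},
  \qquad
  \DRev\coloneqq\Ex[s]{\Opt(F_s)}.
\]

\begin{definition}[Regularity]
A distribution $F$ is \emph{regular} if its support is an interval with endpoints $l\le h\le\infty$, it has a density $f$ on $[l,h)$, and the virtual value $\varphi(t)\coloneqq t-\frac{1-F(t)}{f(t)}$ is nondecreasing there. We allow an atom at a finite~$h$, so point masses and truncated equal revenue distributions are included. A \emph{$k$-mixture} is a mixture of at most $k$ regular distributions. The distribution $\cD$ is \emph{jointly regular} if each $F_s$ is regular.
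\end{definition}

If $\cD$ is a mixture of $k$ jointly regular distributions, then by Bayes' rule $F_s$ is a $k$-mixture for almost every~$s$, with weights that may depend on~$s$.

\paragraph{Myerson's Payment Formula.}
For a bounded function $y$ on $[0,\infty)$, define
\[
  P_y(v)\coloneqq v\,y(v)-\int_0^v y(t)\dd t .
\]
The next lemma is the argument of \citet{M81}, extended to mixtures as in \citet{FLLT18}. We include the proof to make clear that $y$ need not be monotone.

\begin{lemma}
\label{lem:myerson}
If $F$ is a $k$-mixture and $0\le y\le c$, then $\Ex[v\sim F]{P_y(v)}\le ck\Opt(F)$.
\end{lemma}

\begin{proof}
By scaling, let $c=1$. Suppose first that $F$ is regular. By Fubini's theorem,
\[
  \Ex[v\sim F]{P_y(v)}=\int y\dd\nu,
  \qquad\text{where}\quad \dd\nu(t)\coloneqq t\dd F(t)-(1-F(t))\dd t .
\]
The signed measure $\nu$ is negative on $[0,l)$, has the sign of $\varphi$ on $[l,h)$, and is nonnegative on $[h,\infty)$. As $\varphi$ is nondecreasing, there is an $r\le\infty$ with $\nu\le0$ on $[0,r)$ and $\nu\ge0$ on $[r,\infty)$. The integral is thus largest for $y=\ind_{[r,\infty)}$. For this choice, $P_y(v)$ is $r$ when $v\ge r$ and $0$ otherwise, so its expectation is at most $\Opt(F)$.

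If $F=\sum_{j\le k}\alpha_jF_j$ with each $F_j$ regular, we get $\Ex[v\sim F]{P_y(v)}\le\sum_j\alpha_j\Opt(F_j)$. Each term is at most $\Opt(F)$, since any price sells under $F$ with at least $\alpha_j$ times its probability of selling under~$F_j$.
\end{proof}

\paragraph{Multi-bidder Auctions and the Lookahead Auction.}
There are $n\ge2$ bidders, with values $\vals=(v_1,\dots,v_n)\sim\cD$. An auction has allocation rules $x_i(\vals)\ge0$ with $\sum_ix_i(\vals)\le1$, and payment rules $p_i(\vals)$. Regard bidder $i$ as a single buyer with $v=v_i$ and $s=\vals_{-i}$. The auction is ex post IR with nonnegative payments if \eqref{eq:ir} holds for every bidder, and is \emph{Bayesian incentive compatible} (BIC) if \eqref{eq:ic} does. We call $\cD$ jointly regular if it is so for every bidder.

\begin{definition}[Lookahead Auction \citep{R01}]
Select a highest bidder, breaking ties by a fixed rule. Offer her the monopoly price for the distribution of her value given the other bids and the fact that she was selected.
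\end{definition}

Truthful bidding is a dominant strategy in this auction. Let $\LA_i$ be its expected revenue from bidder~$i$, and let $\LA\coloneqq\sum_i\LA_i$. The selected bidder would always accept the second highest value $\secmax(\vals)$ as a price, so
\begin{equation}
\label{eq:second}
  \Ex{\secmax(\vals)}\le\LA .
\end{equation}

\section{Single-Buyer Pricing with Signals}
\label{sec:single}

\begin{theorem}
\label{thm:single}
Consider a mechanism that is IC with private signals, is ex post IR, and has nonnegative payments. If $\cD$ is jointly regular, its revenue is at most $\frac52\DRev$. If $\cD$ is a mixture of $k$ jointly regular distributions, its revenue is at most $\frac{5k}2\DRev$.
\end{theorem}

Fix a signal and omit it from the notation. The buyer's utility from reporting her value $v$, and her utility from a uniformly random report in $[0,v]$, are
\[
  u(v)\coloneqq v\,x(v)-p(v),
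  \qquad
  d(v)\coloneqq\frac1v\int_0^v\bigl(v\,x(t)-p(t)\bigr)\dd t,
\]
with $d(0)\coloneqq0$. The following lemma uses neither the distribution nor incentive compatibility.

\begin{lemma}
\label{lem:identity}
Suppose that $0\le x(v)\le1$ and $0\le p(v)\le v\,x(v)$ for all $v\ge0$. Set $y(0)\coloneqq0$ and, for $v>0$,
\begin{equation}
\label{eq:y}
  y(v)\coloneqq2x(v)-\frac{p(v)-\bar p(v)}{v},
  \qquad\text{where}\quad
  \bar p(v)\coloneqq\frac1v\int_0^vp(t)\dd t .
\end{equation}
Then $0\le y\le\frac52$ and $P_y=p+2(u-d)$.
\end{lemma}

\begin{proof}
Both sides of the identity vanish at $0$, so let $v>0$. The bounds on $y$ follow from $0\le p(v)/v\le x(v)\le1$ and $0\le\bar p(v)\le v/2$.

Differentiating $v\,\bar p(v)=\int_0^vp(t)\dd t$ gives $\bar p\,'=(p-\bar p)/v$, that is, $y=2x-\bar p\,'$ almost everywhere. The function $\bar p$ is locally absolutely continuous on $(0,\infty)$ and tends to $0$ at~$0$. Since $d(v)=\int_0^vx(t)\dd t-\bar p(v)$, it follows that
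\[
  \int_0^vy(t)\dd t=2\int_0^vx(t)\dd t-\bar p(v)=2d(v)+\bar p(v).
\]
Subtracting this from $v\,y(v)=p(v)+2u(v)+\bar p(v)$ gives the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Averaging \eqref{eq:ic} over $t\in[0,v]$ gives $\Ex{u-d\mid v}\ge0$. For each signal~$s$, let $y_s$ be the function \eqref{eq:y} built from $x(\cdot,s)$ and $p(\cdot,s)$. By Lemma~\ref{lem:identity} and then Lemma~\ref{lem:myerson},
\[
  \Ex{p}\ \le\ \Ex{p+2(u-d)}
  \ =\ \Ex[s]{\Ex[v\sim F_s]{P_{y_s}(v)}}
  \ \le\ \frac{5k}2\Ex[s]{\Opt(F_s)}
  \ =\ \frac{5k}2\DRev. \qedhere
\]
\end{proof}

\begin{remark}
Each of the two conditions enters in one place. Nonnegative payments keep $y$ bounded in Lemma~\ref{lem:identity}. Regularity lets Lemma~\ref{lem:myerson} do without monotonicity. Some such assumption is needed there: if $F$ is discrete and $y$ is the indicator of its atoms, then $P_y(v)=v$ almost surely, and the payment formula collects the whole surplus.
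\end{remark}

\section{Multi-bidder Auctions}
\label{sec:multi}

Following \citet{R01} and \citet{FLLT18}, we treat the highest bidder as a single buyer and bound the contribution of the others by the second highest value.

\begin{theorem}
\label{thm:multi}
Let $\cD$ be a mixture of $k$ jointly regular distributions. Every BIC, ex post IR auction with nonnegative payments has revenue at most $\left(\frac{5k}2+2\right)\LA$. For jointly regular $\cD$, the factor is $\frac92$.
\end{theorem}

\begin{proof}
Fix a bidder $i$ and write $(v,s,x,p)$ for $(v_i,\vals_{-i},x_i,p_i)$. Given~$s$, the lookahead auction selects $i$ when $v$ lies in a set $I_s$ of the form $[m,\infty)$ or $(m,\infty)$, where $m=\max_{j\ne i}v_j$. Split her rules into a high part and a low part:
\[
  (x^H,p^H)\coloneqq(x,p)\,\ind_{\{v\in I_s\}},
  \qquad
  (x^L,p^L)\coloneqq(x,p)\,\ind_{\{v\notin I_s\}}.
\]
Both parts satisfy \eqref{eq:ir}. Defining $u^H,d^H$ and $u^L,d^L$ from them as in Section~\ref{sec:single}, we have $u=u^H+u^L$ and $d=d^H+d^L$.

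For the high part, Lemma~\ref{lem:identity} gives $p^H+2(u^H-d^H)=P_{y_s}$ with $0\le y_s\le\frac52$. For the low part, \eqref{eq:ir} gives $v\,x^L(t,s)-p^L(t,s)\ge0$ for $t\le v$. Hence $d^L\ge0$, and $p^L+2(u^L-d^L)\le2v\,x^L$. As before, BIC gives $\Ex{u-d\mid v}\ge0$, so
\begin{equation}
\label{eq:split}
  \Ex{p\mid v}\ \le\ \Ex{P_{y_s}(v)+2v\,x^L\mid v}.
\end{equation}

If $v\notin I_s$, the high part vanishes on $[0,v]$, and by \eqref{eq:y} so do $y_s$ and $P_{y_s}$. When $I_s$ has positive probability under~$F_s$, let $G_s$ be $F_s$ conditioned on~$I_s$. Conditioning on an upper interval leaves virtual values unchanged, so $G_s$ is again a $k$-mixture. Lemma~\ref{lem:myerson} applied to $G_s$ yields
\[
  \Ex{P_{y_s}(v)}\ \le\ \frac{5k}2\Ex[s]{\Prx{v\in I_s\mid s}\Opt(G_s)}\ =\ \frac{5k}2\LA_i .
\]
Now take expectations in \eqref{eq:split} and sum over the bidders. Unselected bidders have values at most $\secmax(\vals)$ and share at most one item, so $\sum_iv_ix_i^L\le\secmax(\vals)$. The revenue is therefore at most $\frac{5k}2\LA+2\Ex{\secmax(\vals)}$, and \eqref{eq:second} completes the proof.
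\end{proof}

\section{Conclusions and Discussion}
\label{sec:conclusion}

Both upper bounds of \citet{FLLT18} follow, with smaller constants, from one pointwise identity and Myerson's argument for regular distributions. The only incentive constraint we use is that the buyer does not gain from a uniformly random underbid.

We do not claim that $5/2$ or $9/2$ is tight. Other deviations could lead to other functions $y$ and to better bounds. We leave open the exact worst-case ratio between the revenues with private and public signals, under joint regularity and nonnegative payments.

\appendix

\section{Values with Infinite Mean}
\label{app:mean}

Let $F$ be any $k$-mixture, let $0\le y\le c$, and fix $0<T<\infty$. Capping a regular value at $T$ leaves its virtual values below $T$ unchanged and moves any remaining mass to an atom at~$T$. So the law $F^T$ of $\min(v,T)$ is a $k$-mixture with finite mean, and $\Opt(F^T)\le\Opt(F)$. Let $z$ agree with $y$, except that $z(T)=c$. Then $P_z=P_y$ below $T$ and $P_z(T)\ge0$, so Lemma~\ref{lem:myerson} gives
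\begin{equation}
\label{eq:trunc}
  \Ex[v\sim F]{P_y(v)\,\ind_{\{v<T\}}}\ \le\ \Ex[v\sim F^T]{P_z(v)}\ \le\ ck\Opt(F).
\end{equation}

The inequality $\Ex{p\mid v}\le\Ex{P_{y_s}(v)\mid v}$ behind Theorem~\ref{thm:single}, and the inequality \eqref{eq:split} behind Theorem~\ref{thm:multi}, hold for each type~$v$. Multiply them by $\ind_{\{v<T\}}$ before taking expectations, which makes every term bounded, and use \eqref{eq:trunc} in place of Lemma~\ref{lem:myerson}. This gives the stated bounds for $\Ex{p\,\ind_{\{v<T\}}}$ and for $\sum_i\Ex{p_i\,\ind_{\{v_i<T\}}}$. Since payments are nonnegative, both theorems follow by monotone convergence as $T\to\infty$.

\end{document}
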